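\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\quasi}{\operatorname{quasi}}

\begin{document}

\title[Minimum periods by double counting]{Minimum periods of characteristic quasi-polynomials by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
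The number of points that avoid an integral hyperplane arrangement modulo $q$ is eventually a quasi-polynomial in $q$, and Kamiya-Takemura-Terao found an explicit period for it, the lcm period. Higashitani-Tran-Yoshinaga proved that this period is minimum for every central arrangement, whereas for non-central arrangements the minimum period can be any of its divisors. We give short self-contained proofs of both theorems. The non-central examples are products of arrangements on a line. In the central case, one double count shows that each coefficient is, up to sign, the number of characters in a fixed finite list whose order divides $q$, and minimality follows by renumbering the hyperplanes. No toric arrangement, intersection poset or M\"obius function is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix $m,n\ge1$, an integral $m\times n$ matrix $C$ with nonzero columns $c_1,\ldots,c_n$, and a vector $b\in\Z^n$.
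The equations $xc_j=b_j$ cut out an arrangement $\A$ of hyperplanes in $\R^m$, called \emph{central} if $b=0$ and \emph{non-central} otherwise.
For $q\in\Z_{>0}$, put $\Z_q:=\Z/q\Z$ and
$$\M(\A_q):=\{z\in\Z_q^m : zc_j\not\equiv b_j \bmod q \mbox{ for all } j\}.$$
Kamiya-Takemura-Terao \cite{KTT08,KTT11} discovered that $\#\M(\A_q)$ agrees for large $q$ with a quasi-polynomial, the \emph{characteristic quasi-polynomial} $\chi^{\quasi}_\A(q)$.
From the elementary divisors of the submatrices of $C$ they obtained a period $\rho_C$, the \emph{lcm period} (see \S\ref{sec:recall}).

Higashitani-Tran-Yoshinaga \cite{HTY23}, borrowing a term from Ehrhart theory, speak of \emph{period collapse} when $\chi^{\quasi}_\A$ has a period smaller than $\rho_C$.
Their two main results are the following.

\begin{theorem}[{\cite[Theorem 1.1]{HTY23}}]
\label{thm:noncentral}
Let $m,p,s$ be positive integers with $s\mid p$. Then some non-central arrangement $\A$ in $\R^m$ has lcm period $p$, while the minimum period of $\chi^{\quasi}_\A$ is $s$.
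\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HTY23}}]
\label{thm:central}
Let $\A$ be the central arrangement defined by an integral matrix $C$ with nonzero columns. Then the minimum period of $\chi^{\quasi}_\A$ is $\rho_C$.
\end{theorem}

Theorem \ref{thm:noncentral} is proved twice in \cite{HTY23}, by a case analysis of elementary divisors and by equidecomposition of polytopes.
Theorem \ref{thm:central}, which settled a question that had been open for a decade, is proved there by passing to the toric arrangement of $C$ and its poset of layers.
Besides the formula of Kamiya-Takemura-Terao and an analysis of the torsion points on each layer, that proof uses two results about this poset.
The first identifies every constituent of $\chi^{\quasi}_\A$ with the characteristic polynomial of a subposet \cite[Theorem 4.7]{TY19}.
The second says that the M\"obius function strictly alternates in sign \cite[Corollary 3.6]{TY19}.
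The only other proof known to us is that of Kuroda-Tsujie \cite[\S5]{KT24}, who carry the same method over to residually finite Dedekind domains.

In this note we prove both theorems using nothing beyond the Smith normal form.
For Theorem \ref{thm:noncentral} we take the case $m=1$ of the example in \cite[\S3]{HTY23}, count its points directly, and form the product with coordinate hyperplanes.
Our main contribution is the proof of Theorem \ref{thm:central}.
There a single double count (Lemma \ref{lem:count}) replaces all four ingredients listed above.
It expands $\#\M(\A_q)$ over the independent sets of columns, with no cancellation among terms of the same degree.
The terms depend on the order of the columns but their sum does not, and moving an independent set to the end shows that its elementary divisors divide every period.

Several ideas in this argument come from earlier work.
The expansion uses external activity in the sense of Tutte and Crapo \cite{C69}.
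The pairing in its proof belongs to Whitney's theory of broken circuits \cite{W32}: it expresses the fact that a broken circuit complex is a cone \cite{B77}.
The closest formula we know is the activity expansion of the arithmetic Tutte polynomial by Br\"and\'en-Moci \cite[\S4 and \S6]{BM14}.
Lemma \ref{lem:count} can be viewed as a version of its specialization $y=0$ that keeps track of the modulus $q$.
Finally, the device of evaluating a cancellation-free sum at a period and at a multiple of the lcm period is taken from \cite[\S6]{HTY23}.
No result of these papers is assumed below.

We fix notation in \S\ref{sec:recall}, prove Theorem \ref{thm:noncentral} in \S\ref{sec:noncentral}, and prove Theorem \ref{thm:central} in \S\ref{sec:central}.
The last two sections can be read in either order.

\section{Recollection of periods and elementary divisors}
\label{sec:recall}

A function $f:\Z_{>0}\to\Q$ is a \emph{quasi-polynomial} with \emph{period} $s\in\Z_{>0}$ if it agrees with a polynomial on each residue class modulo $s$.
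Its \emph{minimum period} is the least such $s$.
A quasi-polynomial is determined by its values at large $q$.
We need the following standard fact.

\begin{lemma}
\label{lem:period}
Let $f(q)=\sum_{i=0}^m d_i(q)q^i$, where the functions $d_i:\Z_{>0}\to\Q$ are periodic.
Then the $d_i$ are determined by $f$, and the periods of $f$ are exactly the common periods of the $d_i$.
\end{lemma}

\begin{proof}
A common period $\rho$ of the $d_i$ is clearly a period of $f$.
Let $s$ be any period of $f$, let $k\ge1$, and let $g(t)$ be the polynomial that agrees with $f$ on the class of $k$ modulo $s$.
Then $g(t)=\sum_i d_i(k)t^i$, since both sides agree at $t=k,\,k+s\rho,\,k+2s\rho,\ldots$.
So $d_i(k)$ depends only on $f$ and on the class of $k$ modulo $s$.
\end{proof}

For $J\subseteq[n]:=\{1,\ldots,n\}$, let $\Lambda_J\subseteq\Z^m$ be the subgroup generated by the $c_j$ with $j\in J$, and let $\ell(J)$ be its rank.
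Call $J$ \emph{independent} if $\ell(J)=\#J$.
The torsion subgroup of $\Z^m/\Lambda_J$ is the finite group
\begin{equation}
\label{eq:G}
G_J:=(\Z^m\cap\Q\Lambda_J)/\Lambda_J .
\end{equation}
The Smith normal form gives
\begin{equation}
\label{eq:split}
\Z^m/\Lambda_J\simeq G_J\oplus\Z^{m-\ell(J)},
\end{equation}
where $G_J$ is the direct sum of cyclic groups whose orders are the elementary divisors of the matrix $(c_j)_{j\in J}$.
Thus the largest elementary divisor is the exponent of $G_J$, which we denote by $e_J$ (so $e_\emptyset=1$).
By definition, the \emph{lcm period} is
$$\rho_C:=\lcm(e_J : J\subseteq[n]).$$
The character group $\widehat{G}_J:=\Hom(G_J,\Q/\Z)$ is isomorphic to $G_J$, as one sees on each cyclic summand, so it too has exponent $e_J$.

\section{Proof of the first theorem: the non-central case}
\label{sec:noncentral}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:noncentral}}]
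Let $\A$ consist of the hyperplanes
$$sx_1=0,\qquad px_1=r\quad(1\le r\le p),\qquad x_i=0\quad(2\le i\le m).$$
Write $\varepsilon_1,\ldots,\varepsilon_m$ for the standard basis of $\Z^m$.
Since $s\mid p$, each $\Lambda_J$ is generated by one of $0,s\varepsilon_1,p\varepsilon_1$ and some of $\varepsilon_2,\ldots,\varepsilon_m$.
Hence $e_J\in\{1,s,p\}$.
The value $p$ occurs for the single hyperplane $px_1=1$, so $\rho_C=p$.

Let $q>p$ and $g:=\gcd(q,p)$.
The equation $pz=r$ has $g$ solutions in $\Z_q$ for each of the $p/g$ multiples $r$ of $g$ in $[p]$, and none for the other $r\in[p]$.
The equation $sz=0$ has $\gcd(q,s)$ solutions, and they satisfy $pz=0$.
All these solution sets are disjoint, because $0,1,\ldots,p$ are distinct modulo $q$.
Therefore
$$\#\M(\A_q)=\bigl(q-p-\gcd(q,s)\bigr)(q-1)^{m-1}.$$
The right-hand side is a quasi-polynomial with period $s$, so it is $\chi^{\quasi}_\A(q)$.
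Its coefficient of $q^{m-1}$ is $1-m-p-\gcd(q,s)$.
By Lemma \ref{lem:period}, any period $s'$ satisfies $\gcd(s+s',s)=\gcd(s,s)=s$, that is, $s\mid s'$.
\end{proof}

\section{Proof of the second theorem: the central case}
\label{sec:central}

Throughout this section $b=0$.
For $I\subseteq[n]$, define
$$E(I):=\{j\in[n] : c_j \mbox{ lies in the $\Q$-span of the $c_i$ with $i\in I$ and $i<j$}\}.$$
The set $I$ is independent if and only if $I\cap E(I)=\emptyset$.
For $j\in E(I)$, the class $\overline{c}_j$ of $c_j$ modulo $\Lambda_I$ lies in $G_I$ by Eq.~\eqref{eq:G}.
So for independent $I$ we may define
$$X_I:=\{\psi\in\widehat{G}_I : \psi(\overline{c}_j)\ne0 \mbox{ for all } j\in E(I)\}.$$
For $0\le r\le m$, let $X^r$ be the disjoint union of the $X_I$ over the independent sets $I$ of size $r$.
This is a finite set which does not depend on $q$.

\begin{lemma}
\label{lem:count}
For every $q\ge1$,
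$$\#\M(\A_q)=\sum_{r=0}^m(-1)^rN_r(q)\,q^{m-r},
\quad\mbox{where}\quad
N_r(q):=\#\{\psi\in X^r : q\psi=0\}.$$
\end{lemma}

\begin{proof}
Identify $\Z_q$ with the subgroup of $\Q/\Z$ killed by $q$, and $\Z_q^m$ with $\Hom(\Z^m,\Z_q)$.
We count, with the sign $(-1)^{\#I}$, the pairs $(z,I)$ with $z\in\Hom(\Z^m,\Z_q)$ and $I\subseteq[n]$ such that
\begin{equation}
\label{eq:pairs}
z(c_i)=0 \mbox{ for all } i\in I
\qquad\mbox{and}\qquad
z(c_j)\ne0 \mbox{ for all } j\in E(I).
\end{equation}

First fix $z$.
If $z\in\M(\A_q)$, then \eqref{eq:pairs} holds exactly for $I=\emptyset$.
Otherwise, let $k$ be the largest index with $z(c_k)=0$.
Adding $k$ to $I$, or removing it, changes $E(I)$ only at indices $j>k$, and there $z(c_j)\ne0$ anyway.
This operation preserves \eqref{eq:pairs} and reverses the sign, so $z$ contributes $0$.
The signed count is therefore $\#\M(\A_q)$.

Now fix $I$.
If $I$ is dependent, then it meets $E(I)$, and no $z$ satisfies \eqref{eq:pairs}.
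Suppose that $I$ is independent of size $r$.
By Eq.~\eqref{eq:split}, the first condition in \eqref{eq:pairs} says that $z$ factors through $\Z^m/\Lambda_I\simeq G_I\oplus\Z^{m-r}$.
The second says that its restriction to $G_I$ lies in $X_I$.
There are $\#\{\psi\in X_I:q\psi=0\}$ choices for $z$ on $G_I$, and $q^{m-r}$ choices on $\Z^{m-r}$.
Summing over $I$ gives the formula.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:central}}]
Every element of $X^r$ is killed by $\rho_C$, so $\rho_C$ is a period of each $N_r$.
By Lemma \ref{lem:count}, $\#\M(\A_q)$ is a quasi-polynomial with period $\rho_C$, and so it equals $\chi^{\quasi}_\A(q)$.
It remains to show that every period $s$ of $\chi^{\quasi}_\A$ is divisible by every $e_J$.

Given $J\subseteq[n]$, choose a maximal independent subset $I\subseteq J$, and put $r:=\#I$.
The groups $\Lambda_I\subseteq\Lambda_J$ have the same $\Q$-span, so $G_J$ is a quotient of $G_I$ by Eq.~\eqref{eq:G}.
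Hence $e_J\mid e_I$.

Renumbering the columns does not change $\chi^{\quasi}_\A$, so we may assume that $I$ consists of the last $r$ indices.
Then $E(I)=\emptyset$: it contains no $j\in I$ because $I$ is independent, and no $j\notin I$ because such a $j$ precedes all of $I$ and $c_j\ne0$.
Hence $X_I=\widehat{G}_I$.

By Lemmas \ref{lem:period} and \ref{lem:count}, $s$ is a period of $N_r$, and so
$$N_r(s)=N_r(s\rho_C)=\#X^r.$$
This says that $s$ kills all of $X^r$, and in particular all of $\widehat{G}_I$.
Thus $e_J\mid e_I\mid s$.
\end{proof}

\begin{example}
\label{ex:B2}
List the positive roots of type $B_2$, in the basis of simple roots, as the columns of
$$C=\begin{pmatrix}0&2&1&1\\ 1&1&0&1\end{pmatrix}.$$
The independent sets are those of size at most $2$.
Their groups $G_I$ are trivial, except that $G_{\{1,2\}}\simeq\Z_2$.
The empty set, the four singletons and the three pairs containing $4$ have $E(I)=\emptyset$, and each contributes the zero character.
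The pairs $\{1,3\}$ and $\{2,3\}$ have $E(I)=\{4\}$ and contribute nothing.
For $I=\{1,2\}$ we have $E(I)=\{3,4\}$, and $X_I$ consists of the character of order $2$.
Lemma \ref{lem:count} gives
$$\chi^{\quasi}_\A(q)=
\begin{cases}
q^2-4q+3 & \mbox{if $q$ is odd},\\
q^2-4q+4 & \mbox{if $q$ is even}.
\end{cases}$$
\end{example}

\begin{remark}
\label{rem:coefficients}
The proof treats one coefficient at a time.
The number $\lcm(e_J:\ell(J)=r)$ kills $X^r$, so it is a period of $N_r$.
Since $N_r$ does not depend on the order of the columns (Lemma \ref{lem:period}), the argument above shows that this number divides every period of $N_r$.
This recovers the minimum periods of the individual coefficients, found in \cite[\S6]{HTY23}.
It is also clear from the definition that $N_r(q)$ depends only on $\gcd(q,\rho_C)$, and that $0\le N_r(q)\le N_r(q')$ whenever $q\mid q'$.
These two facts are due to Kamiya-Takemura-Terao \cite{KTT08} and Chen-Wang \cite{CW12}, respectively; see Cao-Fu \cite{CF26} for non-central versions of the second.
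\end{remark}

\end{document}
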